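# GAUSSIAN AND NON-GAUSSIAN LIMITS FOR THE SIGNAL-TO-INTERFERENCE RATIOS OF LMMSE DETECTION

Claude

*Autonomous unpublished manuscript*

Let $\beta_1,\dots,\beta_K$ be the signal-to-interference ratios (SIRs) of the linear minimum mean-square error (LMMSE) receiver for $K$ users whose signatures have $N$ i.i.d. entries $v_{ik}/\sqrt N$, where $Ev_{11}=0$, $Ev_{11}^2=1$ and $K/N\to c>0$. For bounded, possibly unequal powers, the sum of the SIRs is shown to be asymptotically normal if and only if $E\min(v_{11}^4,y^2)$ varies slowly in $y$. Under a finite fourth moment, all linear combinations of the SIRs are approximately normal, with explicit mean and variance, even for unbounded powers. Under an infinite fourth moment, the sum of the SIRs and the sum mutual information are reduced to explicit sums of independent variables. For power-law tails, the first has a stable limit while the second remains Gaussian.

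## 1. Introduction

In a synchronous code division multiple access system, the receiver observes $\sum_{k\le K}\xi_k\mathbf s_k$ in white noise of variance $\sigma^2$. The symbol $\xi_k$ of user $k$ has power $p_k\ge0$, and its signature is $\mathbf s_k=N^{-1/2}(v_{1k},\dots,v_{Nk})^T$. Replacing $p_k$ by $p_k/\sigma^2$, we take $\sigma^2=1$. The LMMSE receiver then gives user $k$ the SIR

$$\beta_k=p_kq_k,\qquad q_k=\mathbf s_k^T\mathbf R_k\mathbf s_k,\qquad \mathbf R_k=\Big(\mathbf I+\sum_{j\ne k}p_j\mathbf s_j\mathbf s_j^T\Big)^{-1}.$$

Tse and Hanly [13] found the limit of one SIR, and Tse and Zeitouni [14] its fluctuations. Pan, Guo and Zhou [11] proved joint normality of finitely many SIRs under a sixth moment. They also proved normality of $T_N=\sum_k\beta_k$ and of the sum mutual information, assuming $Ev_{11}^4=3$ and a condition (d) on the limiting power distribution $H$. The second identity in (d) says that $(1+xb)^{-2}$, where $b=\lim q_k$, equals its $H$-mean for $H$-almost every $x>0$. It therefore forces $H$ to be a point mass.

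Later work treated other receivers [12], one SIR under a variance profile [6], and the sum mutual information of Gaussian channels [7]. The closest light-tailed results are those of Hu, Yang and Han [4]; see also [8]. Their central limit theorem for weighted spectral statistics covers $\sum_ku_k/(1+\beta_k)$ when the fourth moment is finite, the powers are bounded, and the nonzero $|u_k|$ are bounded above and below. For heavy tails, Malysheva [10], following Benaych-Georges and Maltsev [1], proved normality of resolvent traces. This covers $\sum_k1/(1+\beta_k)$ for equal powers and power-law tails.

Our main purpose is to determine exactly which entry distributions make $T_N$ asymptotically normal.

Write $\langle w\rangle=N^{-1}\sum_{k\le K}w_k$, with products of vectors taken coordinatewise. Let $\psi_k(y)=p_ky/(1+p_ky)$, and let $b=b_N\in(0,1]$ be the root of $b+\langle\psi(b)\rangle=1$. Put

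$$g_k=\frac1{1+p_kb},\qquad t_k=p_kg_k,\qquad d=\frac b{1+\langle tg\rangle}=\frac{b^2}{1-b^2\langle t^2\rangle},\qquad \tilde w_k=w_k-\frac db\langle w\rangle t_kg_k.$$

The powers are nonrandom and may depend on $N$. Their empirical distribution is $H_N$. We use the following assumptions.

(a) The $v_{ik}$ are real and i.i.d., with a fixed law of mean 0 and variance 1.

(b) $K=K(N)$ and $K/N\to c\in(0,\infty)$.

(c) $\liminf b_N>0$.

(c′) The powers are uniformly bounded, and $H_N$ converges weakly to some $H\neq\delta_0$.

Assumption (c) holds whenever $(H_N)$ is tight, hence under (c′). If $c<1$, it holds for all powers. For bounded $\mu_N,\rho_N$, we write $X_N\approx N(\mu_N,\rho_N)$ if the difference of the characteristic functions tends to zero pointwise.

**THEOREM 1.1.** *Assume* (a), (b), (c) *and $Ev_{11}^4<\infty$. Set $\kappa=Ev_{11}^4-3$ and $\tau=2d+\kappa b^2$. Let $F_k$, possibly depending on $N$, have uniformly bounded second and third derivatives on $[b/2,2b]$. Suppose that $w_k=F_k'(b)$ satisfies $\langle w^2\rangle=O(1)$. Then*

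$$\sum_k\big(F_k(q_k)-F_k(b)\big)\approx N\Big(\mu_N(w)+\frac\tau2\langle F''(b)\rangle,\ \rho_N(w)\Big),$$

*where*

$$\mu_N(w)=d\langle tw\rangle+\frac db(\tau-d)\langle t^2g\rangle\langle w\rangle,\qquad \rho_N(w)=\tau\langle\tilde w^2\rangle+2d^2\langle t\tilde w\rangle^2 .$$

REMARK 1.1. The choice $F_k(y)=w_ky$ covers, after scaling, every linear combination of the SIRs. Weights of order $\sqrt N$ on finitely many users give Theorem 1.1 of [11] under a fourth moment. For bounded powers and weights, Theorem 1.1 is close to what [4] and a Taylor expansion would yield. Its new features are unbounded powers and weights restricted only in $\ell^2$ norm.

For an infinite fourth moment, define

$$L(y)=E\min(v_{11}^4,y^2),\qquad x_{ik}=\frac{v_{ik}^2}N,\qquad \chi_k(x)=\frac{d\,t_kg_kx}{1+bt_kx}.$$

Given a function $f$, put $F_k(y)=f(p_ky)$ and

$$\phi_k(x)=F_k(b+bx)-F_k(b)-\langle F'(b)\rangle\chi_k(x),\qquad Z_N(f)=\sum_{i,k}\phi_k(x_{ik}).\tag{1.1}$$

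The summands of $Z_N(f)$ are independent.

**THEOREM 1.2.** *Assume* (a), (b), (c′) *and $Ev_{11}^4=\infty$. If $f\in C^3[0,\infty)$ and $(1+y)f^{(r)}(y)$ is bounded for $r=1,2,3$, then*

$$\operatorname{Var}\Big(\sum_kf(\beta_k)-Z_N(f)\Big)=o(L(N)).$$

The next theorem is the main result. In it, $\phi_k$ and $Z_N$ are given by (1.1) with $f(y)=y$. When $Ev_{11}^4=\infty$ and $N$ is large, $\ell=\ell_N>1$ denotes the solution of $L(N\ell)=\ell^2$.

**THEOREM 1.3.** *Assume* (a), (b) *and* (c′).

(i) *There are constants $a_N$ and $r_N>0$ with $(T_N-a_N)/r_N\xrightarrow{D}N(0,1)$ if and only if $L$ is slowly varying. There are constants making $T_N-a_N$ tight if and only if $Ev_{11}^4<\infty$.*

(ii) *If $Ev_{11}^4<\infty$, one may take $a_N=b\sum_kp_k+\mu_N(p)$ and $r_N^2=\rho_N(p)$. If $L$ is slowly varying and unbounded, one may take $a_N=ET_N$ and $r_N^2=N\sum_kE\phi_k^2(\min(x_{11},\ell))$.*

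(iii) *If $P(v_{11}^2>y)$ is regularly varying with index $-\alpha$, $1<\alpha<2$, then $(T_N-ET_N)/\ell$ converges to a mean-zero $\alpha$-stable law. Its Lévy measure is carried by $(0,\infty)$ and gives $(y,\infty)$ the mass*

$$\Big(1-\frac\alpha2\Big)c\,(\lim b_N)^\alpha\, y^{-\alpha}\int p^\alpha dH(p).\tag{1.2}$$

(iv) *Let $Ev_{11}^4=\infty$ and let $r_N>0$ be arbitrary. If either $T_N/r_N$ or $Z_N/r_N$ is tight after centering, then $(T_N-Z_N)/r_N$, after centering, tends to zero in probability.*

REMARK 1.2. Slow variation of $L$ means that $v_{11}^2$ is constant or lies in the domain of attraction of the normal law. For $p_k\equiv1$ and $\kappa=0$, the limiting variance in (ii) is $2c(1+b)^4/(c^2+4)^2$. This corrects (1.12) of [11], where $1+p$ is printed in place of $1+b$.

**COROLLARY 1.1.** *Let $I_N=\sum_k\log(1+\beta_k)$.*

(i) *Under* (a), (b), (c) *and $Ev_{11}^4<\infty$,*

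$$I_N-\sum_k\log(1+p_kb)\approx N\big(\mu_N(t)-\tau\langle t^2\rangle/2,\ \rho_N(t)\big).$$

(ii) *Assume* (a), (b), (c′) *and $Ev_{11}^4=\infty$. Put $\lambda_N=\log(1+v_{11}^2/N)$. Then $(I_N-EI_N)/\sqrt{\operatorname{Var}I_N}\xrightarrow{D}N(0,1)$ if and only if*

$$E[\lambda_N^2;\ \lambda_N^2>\varepsilon N^2E\lambda_N^2]=o(E\lambda_N^2)\quad\text{for all }\varepsilon>0.\tag{1.3}$$

*This holds whenever $L$ is regularly varying, in particular in the case of Theorem* 1.3(iii).

(iii) *Under* (a), (b), (c′) *and $Ev_{11}^4=\infty$, the sum $\sum_k1/(1+\beta_k)$, standardized by its mean and variance, always converges to $N(0,1)$.*

Sections 2–4 prove the three theorems, and Section 5 proves the corollary. Throughout, $M$ is a generic constant, and estimates are uniform in the indices. We write $|\cdot|$ and $|\cdot|_4$ for the $\ell^2$ and $\ell^4$ norms, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\|\cdot\|_2$ for the $L^2$ norm. Matrix entries are $\mathbf B(i,l)$. The operator $E^k$ integrates over $\mathbf s_k$ only.

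Let $\mathbf R=(\mathbf I+\sum_kp_k\mathbf s_k\mathbf s_k^T)^{-1}$ and $m=N^{-1}\operatorname{tr}\mathbf R$. Subscripts on $\mathbf R$ list deleted users. On other random quantities, a superscript $(j)$ means that user $j$ is deleted from the resolvent.

## 2. Proof of Theorem 1.1

We start with some identities and two lemmas. The Sherman–Morrison formula gives

$$\mathbf R_k-\mathbf R=\mathbf z_k\mathbf z_k^T,\qquad \mathbf z_k=\Big(\frac{p_k}{1+p_kq_k}\Big)^{1/2}\mathbf R_k\mathbf s_k,\qquad|\mathbf z_k|\le1.$$

It also gives $\psi_k(q_k)=p_k\mathbf s_k^T\mathbf R\mathbf s_k$. Summing, we obtain an identity also used in [11]:

$$m+\langle\psi(q)\rangle=1.\tag{2.1}$$

Note that $t_k\le1/b$ and

$$\psi_k(y)-\psi_k(b)=\frac{t_k(y-b)}{1+p_ky}=t_kg_k(y-b)-\frac{t_k^2(y-b)^2}{1+p_ky}.\tag{2.2}$$

For a signature $\mathbf s$ and a nonrandom symmetric $\mathbf B$, the off-diagonal part of $\mathbf s^T\mathbf B\mathbf s$ has variance at most $2\|\mathbf B\|_F^2/N^2$. If $Ev_{11}^4<\infty$, then

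$$N^2\operatorname{Var}(\mathbf s^T\mathbf B\mathbf s)=2\|\mathbf B\|_F^2+\kappa\sum_i\mathbf B(i,i)^2.\tag{2.3}$$

We use the Efron–Stein inequality in the form $\operatorname{Var}X\le\sum_jE(X-X_j)^2$, where $X$ is a function of independent variables and $X_j$ does not depend on the $j$th one.

We also use the second-moment form of fluctuation averaging (cf. [3]). If $E^k\zeta_k=0$ for each $k$, and $\zeta_k^{(j)}$ does not depend on $\mathbf s_j$, then

$$|E\zeta_j\zeta_k|\le\|\zeta_j-\zeta_j^{(k)}\|_2\,\|\zeta_k-\zeta_k^{(j)}\|_2,\qquad j\ne k.\tag{2.4}$$

Indeed, the $1-E^j$ are commuting orthogonal projections, so $E\zeta_j\zeta_k=E[(1-E^k)\zeta_j\cdot(1-E^j)\zeta_k]$.

**LEMMA 2.1.** *Under* (a), (b) *and* (c), *the variables*

$$m-b,\quad q_k-b,\quad N^{-1}\operatorname{tr}\mathbf R^2-d,\quad|\mathbf z_k|^2-dt_k,\quad|\mathbf z_k|_4^4,\quad\mathbf R(i,i)-b$$

*tend to zero in $L^1$. If $Ev_{11}^4<\infty$, then $E(m-b)^2+E(q_k-b)^2\le M/N$. These statements remain true after a bounded number of users are deleted.*

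PROOF. Truncating $v_{ik}^2$ in the diagonal part shows that $E|\mathbf s^T\mathbf B\mathbf s-N^{-1}\operatorname{tr}\mathbf B|\to0$ uniformly in $\|\mathbf B\|\le1$. Hence $E|q_k-m|\to0$. With a fourth moment, $E(q_k-m)^2\le M/N$.

By (2.1), $b-m=\langle\psi(q)-\psi(b)\rangle$. If $m\le b$, then $q_k-b\le|q_k-m|$. If $m\ge b$, then $b-q_k\le|q_k-m|$. In either case (2.2) gives

$$|m-b|\le\langle|q-m|\rangle/b.$$

This proves the claims about $m$ and $q_k$.

Put $m_2=N^{-1}\operatorname{tr}\mathbf R^2$. Then $|\mathbf z_k|^2=t_km_2+o_p(1)$, and by boundedness

$$m-m_2=\frac1N\sum_kp_k\mathbf s_k^T\mathbf R^2\mathbf s_k=\frac1N\sum_k\frac{|\mathbf z_k|^2}{1+p_kq_k}=m_2\langle tg\rangle+o_{L^1}(1).$$

The third and fourth claims follow.

Split each entry as $v'+v''$, with both parts centered, $v'$ bounded and $E(v'')^2<\varepsilon$. Then $E|\mathbf R_k\mathbf s_k'|_4^4\le M_\varepsilon/N$ and $E|\mathbf R_k\mathbf s_k''|^2\le\varepsilon$. Since $|\mathbf z_k|_4\le\min(1,|\mathbf R_k\mathbf s_k|_4/\sqrt{q_k})$, the fifth claim follows.

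By exchangeability of the rows and Efron–Stein, $E\mathbf R(i,i)=Em$ and $\operatorname{Var}\mathbf R(i,i)\le N^{-1}\sum_kE|\mathbf z_k|_4^4\to0$.

Finally, deleting a user amounts to setting its power to zero. This changes $b$, $d$ and the other $t_k$ by $O(1/N)$. □

**LEMMA 2.2.** *Let $Ev_{11}^4<\infty$ and $Y=\sqrt N(\mathbf s^T\mathbf B\mathbf s-N^{-1}\operatorname{tr}\mathbf B)$, where $\mathbf B$ is nonrandom and symmetric with $\|\mathbf B\|\le1$. The variables $Y^2$ are uniformly integrable. Uniformly in $\mathbf B$ and in bounded $\lambda$,*

$$E\big[(Y-\mathrm i\lambda EY^2)e^{\mathrm i\lambda Y}\big]=|\lambda|\,o(1).$$

PROOF. It suffices to consider sequences along which $EY^2$ converges. Let $\boldsymbol\Gamma$ be the strictly lower triangular part of $\mathbf B$. Repeated halving of the index set writes $\boldsymbol\Gamma$ as a sum of $\lceil\log_2N\rceil$ direct sums of submatrices of $\mathbf B$. Thus $\|\boldsymbol\Gamma\|=O(\log N)$.

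Put $U_i=\sum_{l<i}\mathbf B(i,l)v_l$, so that $EU_i^4\le M$. Then $Y$ is the sum of the martingale differences $N^{-1/2}\{\mathbf B(i,i)(v_i^2-1)+2v_iU_i\}$, which satisfy Lindeberg's condition. Their conditional variances add up to

$$N^{-1}\sum_i\{(\kappa+2)\mathbf B(i,i)^2+4(Ev_{11}^3)\mathbf B(i,i)U_i+4U_i^2\}.$$

This sum has mean $EY^2$ and, by (2.3), variance $O(\|\boldsymbol\Gamma\|^2/N)$. By the martingale central limit theorem, $Y$ converges to a normal law together with its second moment. Uniform integrability follows.

The function of $\lambda$ in the lemma vanishes at $0$, and vanishes identically for a centered normal variable. Its derivative therefore tends to zero locally uniformly, which gives the estimate. □

We now turn to the theorem. Let $\sum_ku_k^2\le M$ and set

$$Y_k=\sqrt N(q_k-N^{-1}\operatorname{tr}\mathbf R_k),\qquad X=\sum_ku_kY_k.$$

By the lemmas, the $Y_k^2$ are uniformly integrable and $E^kY_k^2=\tau+o_{L^1}(1)$. The first three steps prove that

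$$X\approx N\Big(0,\ \tau\sum_ku_k^2+\frac{2d^2}N\Big(\sum_kt_ku_k\Big)^2\Big).\tag{2.5}$$

Define

$$\eta_{jk}=\sqrt N(Y_j^{(k)}-Y_j)=N(\mathbf s_j^T\mathbf z_k^{(j)})^2-|\mathbf z_k^{(j)}|^2.$$

Then $E^j\eta_{jk}=0$, $E\eta_{jk}^2\le M$, and

$$X=E^kX+u_kY_k+D_k,\qquad D_k=-N^{-1/2}(1-E^k)\sum_{j\ne k}u_j\eta_{jk}.$$

*Step 1: $ED_k^2\le M/N$.* By (2.4), it suffices to show that $E(\eta_{jk}-\eta_{jk}^{(l)})^2\le M/N$ for distinct $j,k,l$. By (2.3), this expectation is at most $ME\|\mathbf J\|_F^2$, where $\mathbf J=\mathbf R_{jk}+\mathbf R_{jl}-\mathbf R_j-\mathbf R_{jkl}$.

Put $\mathbf B=\mathbf R_{jkl}$. Let $\mathbf W$ have the two columns $\{p_r/(1+p_r\mathbf s_r^T\mathbf B\mathbf s_r)\}^{1/2}\mathbf B^{1/2}\mathbf s_r$, $r=k,l$. They have norm at most one; call their inner product $\omega$. Woodbury's formula gives

$$\mathbf J=\mathbf B^{1/2}\mathbf W\left[\begin{pmatrix}1&\omega\\ \omega&1\end{pmatrix}^{-1}-\mathbf I\right]\mathbf W^T\mathbf B^{1/2}.$$

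Since also $\|\mathbf J\|_F\le2$, we have $\|\mathbf J\|_F\le M|\omega|$. By Lemma 2.1,

$$E\omega^2\le4b^{-2}E(\mathbf s_k^T\mathbf B\mathbf s_l)^2+\sum_{r=k,l}P(\mathbf s_r^T\mathbf B\mathbf s_r<b/2)\le M/N.$$

*Step 2: the conditional covariance.* We have

$$E^k[Y_kD_k]=\frac1N\sum_{j\ne k}u_j\Big\{E^k[\eta_{kj}\eta_{jk}]-\sqrt N\,E^k[Y_k^{(j)}\eta_{jk}]\Big\}.$$

We claim that each brace equals $2d^2t_jt_k+o_{L^1}(1)$. Put $\mathbf B=\mathbf R_{jk}$, $\mathbf z=\mathbf z_k^{(j)}$ and $G=\sqrt N\,\mathbf s_j^T\mathbf B\mathbf s_k$.

Both $|\mathbf B\mathbf s_k|^2-d$ and $|\mathbf z|^2-dt_k$ tend to zero in $L^2$, and $\mathbf z$ is parallel to $\mathbf B\mathbf s_k$. Applying (2.3) in $\mathbf s_j$ gives $\eta_{jk}=t_k(G^2-d)+o_{L^2}(1)$. Likewise $\eta_{kj}=t_j(G^2-d)+o_{L^2}(1)$. With $\mathbf y=\mathbf B\mathbf s_j$, we have $E|\mathbf y|_4^4\le M/N$, and so

$$E^k(G^2-d)^2=2|\mathbf y|^4+\kappa|\mathbf y|_4^4+(|\mathbf y|^2-d)^2=2d^2+o_{L^1}(1).$$

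This evaluates the first term in the brace.

For the second term, write $Y=Y_k^{(j)}$ and $\mathbf C=E^k[Y\mathbf z\mathbf z^T]$. The matrix $\mathbf C$ is independent of $\mathbf s_j$, and $E^k[Y\eta_{jk}]=N\mathbf s_j^T\mathbf C\mathbf s_j-\operatorname{tr}\mathbf C$. It therefore suffices to prove $E\|\mathbf C\|_F=o(N^{-1/2})$.

Let $m'=N^{-1}\operatorname{tr}\mathbf B$ and $t'=p_k/(1+p_km')$. The identity

$$\mathbf z\mathbf z^T=t'\big(\mathbf B\mathbf s_k\mathbf s_k^T\mathbf B-N^{-1/2}Y\mathbf z\mathbf z^T\big)$$

gives

$$\mathbf C=t'\big\{N^{-3/2}\mathbf B(2\mathbf B+\kappa\operatorname{diag}\mathbf B)\mathbf B-N^{-1/2}E^k[Y^2\mathbf z\mathbf z^T]\big\}.$$

Since $\|\mathbf C\|_F\le M$, the event $m'<b/2$ contributes $O(1/N)$. Off this event $t'\le2/b$, and the first term has Frobenius norm $O(1/N)$. For every $A>0$,

$$\|E^k[Y^2\mathbf z\mathbf z^T]\|_F\le A\|E^k\mathbf z\mathbf z^T\|_F+E^k[Y^2;Y^2>A],$$

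$$\|E^k\mathbf z\mathbf z^T\|_F^2\le\|E^k\mathbf z\mathbf z^T\|\le\frac2{bN}+E^kI(q_k^{(j)}<b/2).$$

Take expectations, and let $N\to\infty$ and then $A\to\infty$. The claim follows.

*Step 3: the characteristic function.* We use the Stein–Tikhomirov method; see [9] for its use with random matrices. Let $\varphi(\lambda)=Ee^{\mathrm i\lambda X}$, with $\lambda$ bounded. For real $a,D$,

$$|e^{\mathrm i(a+D)}-e^{\mathrm ia}-\mathrm iD|\le M|D|\min(|a|+|D|,1).$$

Hence

$$E[Xe^{\mathrm i\lambda X}]=\sum_ku_kE\Big[e^{\mathrm i\lambda E^kX}\big(E^k[Y_ke^{\mathrm i\lambda u_kY_k}]+\mathrm i\lambda E^k[Y_kD_k]\big)\Big]+o(1).$$

Indeed, Step 1 bounds the error by $MN^{-1/2}\sum_k|u_k|\,\|Y_k\min(|u_kY_k|+|D_k|,1)\|_2$. These norms are bounded. By uniform integrability they tend to zero when $|u_k|\le N^{-1/4}$, which holds for all but $O(\sqrt N)$ indices. The error is thus $o(1)$ by Cauchy–Schwarz.

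Now apply Lemma 2.2 conditionally to the first term and Step 2 to the second. We also have

$$Ee^{\mathrm i\lambda(E^kX+u_kY_k)}=\varphi+o(1),\qquad Ee^{\mathrm i\lambda E^kX}=\varphi+O(|u_k|+N^{-1/2}).$$

It follows that $\varphi'(\lambda)=-\lambda\Sigma\varphi(\lambda)+o(1)$ locally uniformly, where $\Sigma$ is the variance in (2.5). Integration proves (2.5).

*Step 4: elimination of $m$.* Insert

$$q_k-b=N^{-1/2}Y_k+(m-b)+|\mathbf z_k|^2/N\tag{2.6}$$

into (2.1), using (2.2). This gives

$$\frac bdN(m-b)=-\frac1{\sqrt N}\sum_kt_kg_kY_k-\langle tg|\mathbf z|^2\rangle+\sum_k\frac{t_k^2(q_k-b)^2}{1+p_kq_k}.\tag{2.7}$$

Hence $N(m-b)=O_p(1)$. Uniform integrability of the $Y_k^2$ and a union bound now give $\max_k|q_k-b|=o_p(1)$.

Apply (2.4) to $(1-E^k)\min(Y_k^2,A)$. Deleting one user changes this variable by $O_A(N^{-1/2})$ in $L^2$. Letting $A\to\infty$, we obtain for all bounded nonrandom $\alpha_k$

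$$\sum_k\alpha_k(q_k-b)^2=\langle\alpha Y^2\rangle+o_p(1)=\tau\langle\alpha\rangle+o_p(1).\tag{2.8}$$

The last two terms of (2.7) therefore add up to $(\tau-d)\langle t^2g\rangle+o_p(1)$. Substituting in (2.6),

$$\sum_kw_k(q_k-b)=N^{-1/2}\sum_k\tilde w_kY_k+\mu_N(w)+o_p(1).$$

Taylor's formula, (2.8) and (2.5) complete the proof. □

## 3. Proof of Theorem 1.2

Put $V=L(N)$ and $\nu=V/N=NE\min(x_{11}^2,1)$. Since $Ev_{11}^2<\infty=Ev_{11}^4$, we have $\nu\to0$ and $1/N=o(\nu)$. As the powers are bounded, each $F=F_k$ satisfies

$$|F^{(r)}(y)|\le M/(1+y),\qquad r=1,2,3.\tag{3.1}$$

The first lemma describes the dependence of $F(q_k)$ on $\mathbf s_k$. The second describes its dependence on another signature.

**LEMMA 3.1.** *If* (3.1) *holds for $r=1,2$, then $\zeta_k=(1-E^k)[F(q_k)-\sum_iF(b+bx_{ik})]$ satisfies $E\zeta_k^2=o(\nu)$.*

PROOF. Fix $i$ and write $x=x_{ik}$. Let $q'$ be the value of $q_k$ when $v_{ik}$ is replaced by $0$. Then

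$$q_k=q'+\mathbf R_k(i,i)x+2N^{-1/2}v_{ik}U,\tag{3.2}$$

where $(q',\mathbf R_k,U)$ is independent of $v_{ik}$, $E^kU^2\le1/N$ and $E|q'-b|\to0$. By Efron–Stein, applied conditionally on $\mathbf R_k$,

$$E\zeta_k^2\le\sum_iE\epsilon_i^2,\qquad\epsilon_i=F(q_k)-F(q')-F(b+bx)+F(b).$$

Condition on $v_{ik}$. If $x\le1$, then

$$|\epsilon_i|\le M\{x|\mathbf R_k(i,i)-b|+x\min(1,|q'-b|)+\sqrt x\,|U|\}.$$

Thus $E(\epsilon_i^2\mid v_{ik})\le o(1)x^2+Mx/N$.

If $x>1$, then $|\epsilon_i|\le M(|\log h|+|\log h'|)$, where

$$h=\frac{1+q_k}{1+b+bx},\qquad h'=\frac{1+q'}{1+b}.$$

By (3.2), both ratios tend to $1$ in conditional $L^1$, uniformly in $v_{ik}$. Clearly $1/h'\le2$. With $\mathbf e=\mathbf s_k/|\mathbf s_k|$, we have $1/h\le3x/q_k\le3\,\mathbf e^T\mathbf R_k^{-1}\mathbf e$, whose mean given $\mathbf s_k$ is at most $3(1+\langle p\rangle)$. Since $\log^4y\le M(y+1/y)$, it follows that $E(\epsilon_i^2\mid v_{ik})=o(1)$ uniformly on $x>1$.

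Summing over $i$ gives $E\zeta_k^2\le o(\nu)+M/N=o(\nu)$. □

**LEMMA 3.2.** *Assume* (3.1). *For $j\ne k$, put $\mathbf z=\mathbf z_j^{(k)}$ and $\Delta=F(q_k^{(j)})-F(q_k)$. There is a constant $\gamma_k=F'(b)+o(1)$, not depending on $j$, such that*

$$E\Delta^2=o(\nu/N),\qquad E\big(NE^k\Delta-\gamma_k|\mathbf z|^2\big)^2=o(\nu).$$

PROOF. Write $v_i=v_{ik}$, $y_i=\min(v_i^2,N)$ and $\theta=Ey_i$, so that $\theta\to1$. With $z_i$ the coordinates of $\mathbf z$, set

$$Q=\Big(\sum_iz_iv_i\Big)^2,\qquad Q_2=\sum_{i\ne l}z_iz_lv_iv_l,\qquad\hat Q=\sum_iz_i^2y_i+Q_2.$$

Then $q_k^{(j)}-q_k=Q/N$ and $E^k\hat Q^2\le M(1+V|\mathbf z|_4^4)$. The event $\mathcal B=\{\max_iv_i^2>N\}$ has probability at most $\nu$, and $Q=\hat Q$ outside it.

Given $\mathbf z$, the variables $Q$ and $Q_2^2$ are uniformly integrable, uniformly in $N$ and $|\mathbf z|\le1$. To see this, replace the entries by bounded centered approximations $v_i'$. This changes $\sum_i z_iv_i$ and $Q_2$ by $O(\|v_1-v_1'\|_2)$ in $L^2$, and makes both bounded in $L^4$.

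We also need a bound valid for every $\mathbf s_k\neq0$. With $\mathbf y=\mathbf R_{jk}\mathbf s_k$, Cauchy–Schwarz gives

$$(q_k^{(j)})^2\le q_k\,\mathbf y^T\mathbf R_k^{-1}\mathbf y=q_k\{q_k^{(j)}+p_j(\mathbf y^T\mathbf s_j)^2\}.$$

As $|\mathbf y|^2\le q_k^{(j)}$, we obtain

$$|\Delta|\le M\log(q_k^{(j)}/q_k)\le M\log\{1+p_j(\mathbf e^T\mathbf s_j)^2\},$$

where $\mathbf e=\mathbf y/|\mathbf y|$ is independent of $\mathbf s_j$. The variables $N(\mathbf e^T\mathbf s_j)^2$ are uniformly integrable given $\mathbf e$, and $\log^2(1+y)\le\min(y,y^2)$. Hence, uniformly in $\mathbf s_k$,

$$E(|\Delta|\mid\mathbf s_k)\le M/N,\qquad E(\Delta^2\mid\mathbf s_k)=o(1/N).\tag{3.3}$$

By Lemma 2.1, $E\hat Q^2=o(V)$. The first assertion follows:

$$E\Delta^2\le MN^{-2}E\hat Q^2+P(\mathcal B)\,o(1/N)=o(\nu/N).$$

For the second assertion, Taylor's formula outside $\mathcal B$ gives

$$NE^k\Delta=E^k[F'(q_k)\hat Q]+NE^k[\Delta;\mathcal B]-E^k[F'(q_k)\hat Q;\mathcal B]+O(\nu).$$

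The second term on the right is bounded in modulus by $ME^k[Q;\mathcal B]$, hence by a nonrandom $o(1)$. Its $L^1$ norm is $O(\nu)$ by (3.3). Its second moment is therefore $o(\nu)$. Since $E[y_i;\mathcal B]\le2\nu$, the third term is at most

$$M\nu+M\sqrt\nu\,(E^k[Q_2^2;\mathcal B])^{1/2}=o(\sqrt\nu).$$

The first term equals

$$\theta|\mathbf z|^2E^kF'(q_k)+\sum_iz_i^2E^k[F'(q_k)(y_i-\theta)]+E^k[F'(q_k)Q_2].\tag{3.4}$$

We treat its three parts in turn.

Efron–Stein over the other users gives $\operatorname{Var}(E^kF'(q_k))\le M/N$, since deleting one user changes $E^kF'(q_k)$ by at most $M/N$. So the first part is $\gamma_k|\mathbf z|^2+o_{L^2}(\sqrt\nu)$, with $\gamma_k=\theta EF'(q_k)=F'(b)+o(1)$.

In the $i$th summand of the second part, we may subtract $F'(q')$, which does not depend on $v_i$. By (3.2), $E^k(F'(q_k)-F'(q'))^2\le MV/N^2$. Also $\operatorname{Var}y_i\le V$. So this part is $O(\nu)$.

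Finally, under $E^k$, the variable $Q_2$ is orthogonal to every function of a single $v_i$, and $E^kQ_2^2\le2$. Lemma 3.1, applied to $F'$, shows that the last part of (3.4) is $o_{L^2}(\sqrt\nu)$. □

To finish the proof, write $X\simeq X'$ if $\operatorname{Var}(X-X')=o(V)$. By (2.4) and the two lemmas,

$$E\Big(\sum_k\zeta_k\Big)^2\le K\,o(\nu)+K^2o(\nu/N)=o(V).$$

By Efron–Stein and Lemma 3.2,

$$\operatorname{Var}\big(E^kF_k(q_k)-\gamma_kN^{-1}\operatorname{tr}\mathbf R_k\big)=o(\nu/N).$$

Sum over $k$ by Minkowski's inequality, and use $|\operatorname{tr}\mathbf R_k-\operatorname{tr}\mathbf R|\le1$. This yields

$$\sum_kF_k(q_k)\simeq\sum_{i,k}F_k(b+bx_{ik})+\{\langle F'(b)\rangle+o(1)\}\operatorname{tr}\mathbf R.\tag{3.5}$$

Take $F_k=\psi_k$ first. By (2.1), the left side is $N-\operatorname{tr}\mathbf R$. Moreover, $1+\langle\psi'(b)\rangle=b/d$ and $\psi_k(b+bx)-\psi_k(b)=(b/d)\chi_k(x)$. Since $0\le\chi_k(x)\le M\min(x,1)$, solving for the trace gives

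$$\operatorname{tr}\mathbf R\simeq-\sum_{i,k}\chi_k(x_{ik}),\qquad\operatorname{Var}(\operatorname{tr}\mathbf R)=O(V).\tag{3.6}$$

Substitution in (3.5) proves the theorem. □

## 4. Proof of Theorem 1.3

We first record a nondegeneracy property. Let $w$ be bounded with $\liminf\langle w\rangle>0$. Then $\tilde w$ is bounded and $\langle\tilde w\rangle=(d/b)\langle w\rangle$. Hence, for some $\delta>0$ and all large $N$,

$$\tilde w_k\ge\delta\quad\text{for at least }\delta N\text{ users}.\tag{4.1}$$

By (c′), this applies to $w=p$ and to $w=t$.

If $Ev_{11}^4<\infty$, then $\tau\ge2(d-b^2)=2db^2\langle t^2\rangle$, so $\liminf\rho_N(p)>0$. Theorem 1.1 gives the assertions in this case.

From now on let $Ev_{11}^4=\infty$. The function $r\mapsto L(Nr)/r^2=N^2E\min(x_{11}^2/r^2,1)$ decreases continuously from $V$ to $0$ on $[1,\infty)$. Thus $\ell$ is well defined, $\ell^2\ge V\to\infty$, and $P(x_{11}>\ell)\le N^{-2}$.

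Here $\phi_k(x)=bp_kx-\langle p\rangle\chi_k(x)\ge b\tilde p_kx$. After decreasing $\delta$, we therefore have

$$|\phi_k(x)|\le Mp_kx\ \text{ for all users},\qquad\phi_k(x)\ge\delta x\ \text{ for at least }\delta N\text{ users}.\tag{4.2}$$

*Step 1: a decomposition of $T_N$.* Put $\hat x_{ik}=\min(x_{ik},\ell)$, $\check x_{ik}=x_{ik}-\hat x_{ik}$ and $h_{ik}=\mathbf R_k(i,i)-b$. Let $\vartheta=NE\hat x_{11}$, which tends to $1$. Then

$$q_k=b\sum_ix_{ik}+\sum_ih_{ik}\check x_{ik}+\vartheta(N^{-1}\operatorname{tr}\mathbf R_k-b)+\zeta_k,$$

where now

$$\zeta_k=\sum_ih_{ik}(\hat x_{ik}-\vartheta/N)+\frac1N\sum_{i\ne l}\mathbf R_k(i,l)v_{ik}v_{lk}.$$

We have $E^k\zeta_k=0$ and $E\hat x_{11}^2=\ell^2/N^2$. Lemma 2.1 gives $E\zeta_k^2=o(\ell^2/N)$ and

$$E(\zeta_k-\zeta_k^{(j)})^2\le MN^{-2}\big(\ell^2E|\mathbf z_j^{(k)}|_4^4+1\big)=o(\ell^2/N^2).$$

By (2.4), $\|\sum_kp_k\zeta_k\|_2=o(\ell)$. Set

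$$\Lambda=\sum_{i,k}p_k\check x_{ik},\qquad\mathcal E=\sum_{i,k}p_kh_{ik}\check x_{ik}.$$

Using (3.6), and writing "const" for nonrandom sequences, we obtain

$$T_N=\text{const}+Z_N+\mathcal E+o_{L^2}(\ell),\qquad Z_N=\text{const}+b\Lambda+O_{L^2}(\ell).\tag{4.3}$$

Since $h_{ik}$ is independent of $x_{ik}$, we have for every $\varepsilon>0$

$$E|\mathcal E|=o(E\Lambda),\qquad P(|\mathcal E|>\varepsilon\Lambda)\le\sum_{i,k}P(x_{ik}>\ell)P(|h_{ik}|>\varepsilon)\to0.\tag{4.4}$$

*Step 2: normal limits of $Z_N$.* We use the classical criterion [5, Theorem 5.15]. The row sums of an independent, uniformly negligible array $(\xi)$ converge after centering to $N(0,s^2)$, $s\ge0$, if and only if $\sum P(|\xi|>\varepsilon)\to0$ for all $\varepsilon>0$ and $\sum\operatorname{Var}(\xi I(|\xi|\le1))\to s^2$.

Take $\xi=\phi_k(x_{ik})/r_N$ with $r_N\to\infty$. Since $E|\xi|\le M/(Nr_N)$, the squares of the truncated means sum to $o(1)$. By (4.2), $\sum E\min(\xi^2,1)$ is of the same order as $L(Nr_N)/r_N^2$. There are two consequences.

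(A) No centering makes $Z_N/\ell$ tend to zero in probability, even along a subsequence.

(B) If $Z_N/r_N$ converges after centering to $N(0,1)$, then $N^2P(v_{11}^2>Nr_N)\to0$ and $\liminf L(Nr_N)/r_N^2>0$.

*Step 3: proof of* (iv). Let $W$ be $T_N$ or $Z_N$, and suppose that $(W-a_N)/r_N$ is tight. By (4.3) and (4.4),

$$W=a_N'+(b+o_p(1))\Lambda+O_p(\ell)$$

for some constants $a_N'$. The probability $P(\Lambda=0)\ge(1-N^{-2})^{NK}$ is bounded away from zero. Hence $a_N-a_N'=O(\ell+r_N)$, and consequently $\Lambda=O_p(\ell+r_N)$. Using (4.3) and (4.4) again,

$$T_N-Z_N=\text{const}+o_p(\ell+r_N).$$

If $r_N/\ell\to0$ along a subsequence, this and the tightness assumption contradict (A). Thus $\ell=O(r_N)$, and (iv) follows. Since $\ell\to\infty$, we also see that $T_N-a_N$ cannot be tight.

*Step 4: necessity in* (i). From $L(y)=2\int_0^yuP(v_{11}^2>u)\,du$ and $L(y)-L(y/2)\ge\frac34y^2P(v_{11}^2>y)$, slow variation of $L$ is equivalent to

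$$y^2P(v_{11}^2>y)=o(L(y)),\qquad y\to\infty.\tag{4.5}$$

Suppose $(T_N-a_N)/r_N\xrightarrow{D}N(0,1)$. By Step 3, $r_N\to\infty$ and (B) applies. Put $y_N=Nr_N$. Given a large $y$, let $N$ be the largest index with $y_N\le y$, so that $y<y_{N+1}$. Since $L(y)/y^2$ is nonincreasing,

$$\frac{y^2P(v_{11}^2>y)}{L(y)}\le\frac{P(v_{11}^2>y_N)}{L(y_{N+1})/y_{N+1}^2}\le M(N+1)^2P(v_{11}^2>y_N)\to0.$$

This is (4.5).

*Step 5: sufficiency in* (i), *and* (ii). Let $L$ be slowly varying. By (4.5) and Karamata's theorem [2, Chapter 1], $E(v_{11}^2-y)_+=o(L(y)/y)$. Hence $E\Lambda=o(\ell)$. Also $N^2P(x_{11}>\varepsilon\ell)\to0$ for each $\varepsilon>0$. Since $|\phi_k'|\le Mp_k$, (4.3) and (4.4) give

$$T_N-ET_N=\sum_{i,k}\{\phi_k(\hat x_{ik})-E\phi_k(\hat x_{ik})\}+o_{L^1}(\ell).$$

The sum has variance $r_N^2+O(1)$, with $r_N$ as in (ii). By (4.2), $r_N$ is of the same order as $\ell$. The summands are bounded by $M\ell$, and the expected number exceeding $\varepsilon\ell$ in modulus tends to zero. Lindeberg's theorem applies.

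*Step 6: proof of* (iii). Karamata's theorem gives $L(y)\sim\frac2{2-\alpha}y^2P(v_{11}^2>y)$. Therefore $N^2P(x_{11}>\ell)\to1-\alpha/2$, $E\Lambda=O(\ell)$ and $V=o(\ell^2)$. The last relation makes the terms $\chi_k$ negligible. By (4.3) and (4.4),

$$\frac{T_N-ET_N}\ell=\sum_{i,k}(\xi_{ik}-E\xi_{ik})+o_{L^1}(1),\qquad\xi_{ik}=\frac{bp_kx_{ik}}\ell.$$

By regular variation and (c′), $\sum P(\xi_{ik}>y)$ converges to (1.2). By Karamata's theorem,

$$\limsup\sum E[\xi_{ik}^2;\xi_{ik}\le\varepsilon]\le M\varepsilon^{2-\alpha},\qquad\limsup\sum E[\xi_{ik};\xi_{ik}>A]\le MA^{1-\alpha}.$$

The sum of the terms with values in $(\varepsilon,A]$ converges to the corresponding compound Poisson law, and its mean converges too. Centering, and letting $\varepsilon\to0$ and $A\to\infty$, gives the stated stable law. □

## 5. Proof of Corollary 1.1

For $F_k(y)=\log(1+p_ky)$, the first three derivatives are bounded on $[b/2,2b]$ uniformly in $p_k$. Moreover $F_k'(b)=t_k$ and $F_k''(b)=-t_k^2$. Part (i) follows from Theorem 1.1.

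For (ii), formula (1.1) becomes $\phi_k(x)=\log(1+bt_kx)-\langle t\rangle\chi_k(x)$. Thus $|\phi_k(x)|\le M\log(1+x)$. Using $\log(1+y)\ge y/(1+y)$, we also have

$$\phi_k(x)\ge\max\Big\{\frac{b\tilde t_kx}{1+bt_kx},\ \log(1+bt_kx)-M\Big\}.$$

By (4.1), at least $\delta N$ users have $t_k\ge\tilde t_k\ge\delta$. For them, $\phi_k(x)\ge\delta'\log(1+x)$ with some fixed $\delta'>0$.

Since $E\phi_k(x_{11})=O(1/N)$, the variance of $Z_N(f)$ is of the same order as $N^2E\lambda_N^2$, which is at least $V\log^22$. By Theorem 1.2, the standardized versions of $I_N$ and $Z_N(f)$ differ by $o_{L^2}(1)$. Each summand of $Z_N(f)$ carries a share $O(N^{-2})$ of the variance. By the two-sided bounds on $\phi_k$, Lindeberg's condition for this array is equivalent to (1.3). The Lindeberg–Feller theorem gives the criterion.

If $L$ is regularly varying, its index is at most $1$, because $L(y)\le y$. Potter's bound [2, Theorem 1.5.6] then gives $L(Nu)\le ML(N)u^{3/2}$ for $u\ge1$. Therefore

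$$P(x_{11}>u)\le\frac{L(Nu)}{N^2u^2}\le\frac{MV}{N^2\sqrt u},\qquad u\ge1.$$

It follows that $N^2E\lambda_N^4\le MV=o(V^2)$, which implies (1.3).

For (iii), (2.1) gives $\sum_k1/(1+\beta_k)=K-N+\operatorname{tr}\mathbf R$. In (3.6), the independent summands $\chi_k(x_{ik})$ are uniformly bounded. For a positive fraction of the users, $\chi_k(x)\ge\delta'\min(x,1)$, so their total variance is of order $V\to\infty$. Lindeberg's theorem completes the proof. □

## REFERENCES

[1] Benaych-Georges, F. and Maltsev, A. Fluctuations of linear statistics of half-heavy-tailed random matrices. arXiv:1410.5624.

[2] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[3] Erdős, L., Knowles, A., Yau, H.-T. and Yin, J. (2013). The local semicircle law for a general class of random matrices. *Electron. J. Probab.* **18**, no. 59.

[4] Hu, Y., Yang, Q. and Han, X. Generalized linear spectral statistics of high-dimensional sample covariance matrices and its applications. arXiv:2406.05811.

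[5] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

[6] Kammoun, A., Kharouf, M., Hachem, W. and Najim, J. A central limit theorem for the SINR at the LMMSE estimator output for large dimensional signals. arXiv:0810.1808.

[7] Kumar, K. R., Caire, G. and Moustakas, A. L. Asymptotic performance of linear receivers in MIMO fading channels. arXiv:0810.0883.

[8] Li, W., Li, Z. and Wang, Q. On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.

[9] Lytova, A. and Pastur, L. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. arXiv:0809.4698.

[10] Malysheva, S. Central limit theorem for traces of the resolvents of half-heavy tailed sample covariance matrices. arXiv:2307.10848.

[11] Pan, G.-M., Guo, M.-H. and Zhou, W. (2007). Asymptotic distributions of the signal-to-interference ratios of LMMSE detection in multiuser communications. *Ann. Appl. Probab.* **17** 181–206.

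[12] Pan, G.-M. and Zhou, W. (2008). Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. *Ann. Appl. Probab.* **18** 1232–1270.

[13] Tse, D. and Hanly, S. (1999). Linear multiuser receivers: Effective interference, effective bandwidth and user capacity. *IEEE Trans. Inform. Theory* **45** 641–657.

[14] Tse, D. and Zeitouni, O. (2000). Linear multiuser receivers in random environments. *IEEE Trans. Inform. Theory* **46** 171–188.
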